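\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Q}{\tilde{Q}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The universal Weil-Petersson curvature operator]
{Bisectional curvature and the Weil-Petersson curvature operator on the
universal Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weil-Petersson metric makes the universal Teichm\"uller space a K\"ahler
Hilbert manifold. We give short, coordinate-free proofs of the theorems of Huang
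and Wu on its Riemannian curvature operator $\Q$, in the following form:
\begin{enumerate}
\item $\Q$ is non-positive, and its null space is the space of bivectors that
change sign under the complex structure.
\item $\Q$ has norm at most $6/\pi$.
\item The spectrum of $\Q$ accumulates at its lowest point, so $\Q$ is not compact.
\end{enumerate}
The proofs use only the formula for the holomorphic bisectional curvature,
standard properties of the hyperbolic Green's function, and M\"obius invariance.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weil-Petersson curvature for closed surfaces}
The curvature of the Weil-Petersson metric has been a theme of Teichm\"uller
theory since Ahlfors showed that the metric is K\"ahler \cite{Ahl61}. For closed
surfaces, Tromba and Wolpert expressed the curvature tensor through a resolvent
of the hyperbolic Laplacian and showed that sectional curvatures are negative
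\cite{Tro86,Wlp86}. Their formula later gave dual Nakano negativity
\cite{LSY08}, the sign and the null space of the Riemannian curvature operator
\cite{Wu14}, and bounds on its eigenvalues \cite{WW18}. A second route to the
sign, which passes through dual Nakano negativity, is in \cite{LSYY17}.

\subsection{Main results}
Takhtajan and Teo \cite{TT06} gave the universal Teichm\"uller space the
structure of a K\"ahler Hilbert manifold $T_H(1)$, and proved that the
Tromba-Wolpert formula holds on it. Huang and Wu \cite{HW19} then determined the
basic properties of its curvature operator $\Q$. Our purpose is to give simpler
proofs of their three theorems on $\Q$.

Let $\Lambda$ be the space of finite sums of real bivectors at a point of
$T_H(1)$, and let $\Lb$ be its Hilbert completion. The complex structure $J$
acts on both by $\J(X\wedge Y)=JX\wedge JY$. The main theorem is:

\begin{theorem}\label{mt1}
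On $\Lambda$, and also on $\Lb$, the following hold.
\begin{enumerate}
\item $\Q(C,C)\le 0$ for every $C$.
\item $\Q(C,C)=0$ if and only if $C=E-\J E$ for some $E$ in the same space.
\end{enumerate}
\end{theorem}

The second theorem is the one that allows $\Q$ to be defined on $\Lb$. We keep
the normalization of \cite{HW19}, where the constant is $16\sqrt{3/\pi}$.

\begin{theorem}\label{mt2}
For every $C$ we have $|\Q(C,C)|\le \frac{6}{\pi}\|C\|^2$.
\end{theorem}

The third theorem of \cite{HW19} says that $\Q$ is not compact and that its
spectrum is not discrete in $[-16\sqrt{3/\pi},0)$. We prove this by locating an
accumulation point.

\begin{theorem}\label{mt3}
The number $-\|\Q\|\in[-\frac6\pi,0)$ is an accumulation point of the spectrum
of $\Q$. In particular, $\Q$ is not compact.
\end{theorem}

We also derive the following application from \cite{HW19} by a dimension count.

\begin{cor}\label{mt4}
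There is no totally geodesic isometric immersion into $T_H(1)$ of a quaternionic
hyperbolic space of quaternionic dimension $m\ge2$, or of the Cayley hyperbolic
plane.
\end{cor}

The related statement on twisted harmonic maps, which \cite{HW19} obtains by
combining Theorem~\ref{mt1} with the Bochner technique of \cite{MSY93}, is not
revisited here.

\subsection{Methods in the proofs}
In \cite{Wu14,HW19} a bivector is split into blocks in real coordinates, and the
pairings of the blocks are expanded one by one. The sign then comes from a
Cauchy-Schwarz inequality, and the null space from its case of equality. The
proof in \cite{LSYY17}, which gives the sign for closed surfaces, first
establishes dual Nakano negativity and then converts it by a similar expansion.

We need neither the expansion nor the intermediate notion. Modulo bivectors
that every K\"ahler curvature operator annihilates, $\Lambda$ is spanned by the
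complex lines $\mu\wedge J\mu$. On two complex lines $\Q$ is the bisectional
curvature, and the formula for it already writes $-\Q$ as a sum of two
non-negative forms. One of them is visibly definite, which gives both parts of
Theorem~\ref{mt1} at once. The resulting identity \eqref{key} is a compact form
of the one in \cite{Wu14,HW19}. Integrating a function of two points against the
Green's function is an idea from \cite{LSY08}, and the supremum estimate we use
for Theorem~\ref{mt2} is that of \cite{WW18,HW19}.

For noncompactness, \cite{HW19} uses dyadic sums of basis vectors, a maximum
principle, beta integrals and eigenvalue interlacing. We replace these by a
symmetry argument with no estimates: an eigenvector at the bottom of the
spectrum would have a sign, and would therefore produce a nonzero M\"obius
invariant $L^2$ function on the disk. The first step is the classical
Perron-Frobenius comparison of a vector with its absolute value, applied in the
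cone of positive operators as in \cite{Gro71,Far72}.

\subsection{Plan of the paper}
Notation and the facts quoted from the literature are in \S2.
Theorem~\ref{mt1} is proved for $\Lambda$ in \S3. In \S4 we prove
Theorem~\ref{mt2} and pass to $\Lb$. Theorem~\ref{mt3} and Corollary~\ref{mt4}
are proved in \S5 and \S6.

\section{Preliminaries}

\subsection{The tangent space}
Let $\D$ be the unit disk, with hyperbolic area element $dA=\rho\,dx\,dy$, where
$\rho=4(1-|z|^2)^{-2}$. All integrals over $\D$ and $\D\times\D$ are taken with
respect to hyperbolic area unless another measure is shown, and
$\langle f,h\rangle=\int f\bar h$. Right translations identify every tangent
space of $T_H(1)$, with its metric and curvature, with
\[
H=\{\mu=\bar q/\rho\ :\ q\text{ holomorphic on }\D,\ \mu\in L^2(\D)\};
\]
see \cite{TT06}. The complex structure is $J\mu=i\mu$, and the Riemannian inner
product is $(\mu,\nu)=\Re\langle\mu,\nu\rangle$.

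A M\"obius automorphism $\gamma$ of $\D$ acts unitarily on $H$ by
$\gamma^*\mu=(\mu\circ\gamma)\,\overline{\gamma'}/\gamma'$, and
\begin{equation}\label{mob}
\gamma^*\mu\cdot\overline{\gamma^*\nu}=(\mu\bar\nu)\circ\gamma .
\end{equation}
We include the proof of the following known bound \cite{TT06,Teo09}. It also
shows that $H$ is closed in $L^2(\D)$.

\begin{lem}\label{sup}
For $\mu\in H$ and $z\in\D$ we have $|\mu(z)|^2\le\frac{3}{4\pi}\|\mu\|^2$.
\end{lem}

\begin{proof}
By \eqref{mob} we may take $z=0$. Since $|q|^2$ is subharmonic and $\rho$ is radial,
\[
\|\mu\|^2=\int_\D\frac{|q|^2}{\rho}\,dx\,dy\ge |q(0)|^2\int_\D\frac{dx\,dy}{\rho}
=\frac{\pi}{12}|q(0)|^2=\frac{4\pi}{3}|\mu(0)|^2. \qedhere
\]
\end{proof}

\subsection{The Green's function}
The hyperbolic Laplacian $\Delta$ is self-adjoint and non-positive on $L^2(\D)$,
and it commutes with isometries. Hence $D=-2(\Delta-2)^{-1}$ commutes with
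isometries and satisfies $0\le D\le1$. It is classical (\cite{Hej76},
\cite[Part I, \S2.4]{TT06}) that $D$ has an integral kernel $G$ with
\begin{equation}\label{green}
G(z,w)=G(w,z)>0,\qquad \int_\D G(z,w)\,dA(z)=1 .
\end{equation}

\subsection{The curvature operator}
The inner product on $\Lambda=\wedge^2_{\mathbb R}H$ is
\[
(X\wedge Y,Z\wedge W)=(X,Z)(Y,W)-(X,W)(Y,Z).
\]
The curvature operator is the symmetric bilinear form given by
$\Q(X\wedge Y,Z\wedge W)=R(X,Y,Z,W)$, where $R(X,Y,X,Y)$ has the sign of the
sectional curvature. We quote one theorem, which is also the starting point of
\cite{HW19}.

\begin{theorem}[{\cite[Part I, \S7]{TT06}}]
The Weil-Petersson metric on $T_H(1)$ is K\"ahler, and for $\mu,\nu\in H$,
\begin{equation}\label{bis}
R_{\mu\bar\mu\nu\bar\nu}=\langle D(|\mu|^2),|\nu|^2\rangle
+\langle D(\mu\bar\nu),\mu\bar\nu\rangle .
\end{equation}
\end{theorem}

The products in \eqref{bis} are bounded and integrable, by Lemma~\ref{sup}, so
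Fubini's theorem applies when $D$ is written with its kernel. For
$\mu,\nu\neq0$ the first term is positive because $G>0$, and the second is
non-negative because $D\ge0$. Thus
\begin{equation}\label{pos}
R_{\mu\bar\mu\nu\bar\nu}>0\qquad(\mu,\nu\ne0).
\end{equation}

Put $\omega_\mu=\mu\wedge J\mu$. As in \cite{HW19}, the real vector $\mu$ is
$\partial_\mu+\bar\partial_\mu$ and $R$ is extended multilinearly. Then
$\omega_\mu=-2i\,\partial_\mu\wedge\bar\partial_\mu$, so
\begin{equation}\label{lines}
\Q(\omega_\mu,\omega_\nu)=-4R_{\mu\bar\mu\nu\bar\nu}.
\end{equation}
Other normalizations multiply $\Q$ by a positive constant, which affects only
the number $6/\pi$.

\section{Non-positivity and the null space}

\subsection{Preparation}
The map $\J$ is an isometric involution, so $\Lambda$ is the orthogonal sum of
its $(\pm1)$-eigenspaces
\[
\Lambda^{\pm}=\{E\pm\J E: E\in\Lambda\}.
\]
The K\"ahler identity $R(JX,JY,\cdot,\cdot)=R(X,Y,\cdot,\cdot)$ gives
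$\Q(\Lambda^-,\Lambda)=0$. It remains to understand $\Q$ on $\Lambda^+$.

\begin{lem}\label{iso}
The bivectors $\omega_\mu$ span $\Lambda^+$. There is a real-linear isometry
$V\mapsto K_V$ from $\Lambda^+$ into $L^2(\D\times\D)$ such that
$K_{\omega_\mu}(z,w)=\mu(z)\overline{\mu(w)}$.
\end{lem}

\begin{proof}
We have $\J\omega_\mu=\omega_\mu$ and
$\mu\wedge J\nu+\J(\mu\wedge J\nu)=\omega_{\mu+\nu}-\omega_\mu-\omega_\nu$,
which proves the first claim. Next,
\[
(\omega_\mu,\omega_\nu)=(\Re\langle\mu,\nu\rangle)^2+(\Im\langle\mu,\nu\rangle)^2
=|\langle\mu,\nu\rangle|^2 .
\]
This is also the $L^2$ inner product of $\mu(z)\overline{\mu(w)}$ and
$\nu(z)\overline{\nu(w)}$. So the two families have the same Gram matrix, and
the map between their real spans is well defined and isometric.
\end{proof}

Write $f_V(z)=K_V(z,z)$. This real function is linear in $V$, and
$f_{\omega_\mu}=|\mu|^2$.

\begin{pro}\label{formula}
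For $V,W\in\Lambda^+$,
\begin{equation}\label{key}
-\tfrac14\Q(V,W)=\langle Df_V,f_W\rangle+\iint_{\D\times\D} G\,K_V\overline{K_W}.
\end{equation}
\end{pro}

\begin{proof}
Both sides are real-bilinear, so we may take $V=\omega_\mu$ and $W=\omega_\nu$.
Then $K_V\overline{K_W}=(\mu\bar\nu)(z)\,\overline{(\mu\bar\nu)(w)}$, and the
right side of \eqref{key} is the right side of \eqref{bis}. Now use \eqref{lines}.
\end{proof}

\subsection{Proof of Theorem \ref{mt1} for $\Lambda$}\label{proof1}
Write $C=V+N$ with $V\in\Lambda^+$ and $N\in\Lambda^-$. By \eqref{key} and $D\ge0$,
\[
\Q(C,C)=\Q(V,V)\le-4\iint_{\D\times\D} G\,|K_V|^2 .
\]
Since $G>0$ and $\|K_V\|=\|V\|$, the right side is negative unless $V=0$. If
$V=0$, then $\Q(C,C)=0$. Finally, $V=0$ means that $C\in\Lambda^-$, that is,
$C=E-\J E$ for some $E$. \qed

\section{Boundedness}

\subsection{Proof of Theorem \ref{mt2}}
Let $C\in\Lambda$ have component $V$ in $\Lambda^+$. For fixed $w$, the function
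$K_V(\cdot,w)$ lies in $H$, so Lemma~\ref{sup} gives
\[
M(w):=\sup_{z\in\D}|K_V(z,w)|^2\le\frac3{4\pi}\int_\D|K_V(z,w)|^2\,dA(z).
\]
Both $f_V(w)^2$ and, by \eqref{green}, $\int G(z,w)|K_V(z,w)|^2\,dA(z)$ are at
most $M(w)$. Integrating in $w$, we get
\begin{equation}\label{est}
\|f_V\|^2\le\frac3{4\pi}\|V\|^2,\qquad
\iint_{\D\times\D} G\,|K_V|^2\le\frac3{4\pi}\|V\|^2 .
\end{equation}
Since $0\le D\le1$, \eqref{key} yields
$|\Q(C,C)|\le\frac6\pi\|V\|^2\le\frac6\pi\|C\|^2$. \qed

\subsection{Proof of Theorem \ref{mt1} for $\Lb$}
By the bound just proved, $\Q$ extends to a bounded symmetric form on
$\Lb=\Lb^+\oplus\Lb^-$, with the same bound and with $\Q(\Lb^-,\Lb)=0$. We
denote the associated self-adjoint operator by $\Q$ as well.

The isometry $V\mapsto K_V$ extends to $\Lb^+$, and by \eqref{est} so does the
bounded map $V\mapsto f_V\in L^2(\D)$. The second inequality in \eqref{est}
persists on $\Lb^+$, by Fatou's lemma along an almost everywhere convergent
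subsequence of kernels. Hence every term of \eqref{key} is continuous on
$\Lb^+$, and \eqref{key} holds there. The proof in \S\ref{proof1} now applies
word for word. \qed

\section{Noncompactness}

Put $\lambda=\|\Q\|$. Theorems~\ref{mt1} and~\ref{mt2} show that
$0<\lambda\le6/\pi$ and that $-\lambda$ is the lowest point of the spectrum. Let
$\E=\ker(\Q+\lambda)$. It is orthogonal to $\ker\Q=\Lb^-$, so $\E\subset\Lb^+$.
We will show that $\E=0$.

\begin{lem}\label{sign}
If $0\ne V\in\E$, then $f_V\ne0$, and either $f_V\ge0$ or $f_V\le0$ almost
everywhere.
\end{lem}

\begin{proof}
The function $K_V$ is an $L^2$ limit of real combinations of kernels
$\mu(z)\overline{\mu(w)}$ with $\mu\in H$. It is therefore the kernel of a
self-adjoint Hilbert-Schmidt operator with range in $H$. By the spectral
theorem, $K_V=\sum_j a_j\,e_j(z)\overline{e_j(w)}$, where the $e_j\in H$ are
orthonormal and the $a_j$ are real and nonzero. Thus $V=\sum_j a_j\omega_{e_j}$,
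and the $\omega_{e_j}$ are orthonormal.

The bivector $V'=\sum_j|a_j|\,\omega_{e_j}$ has the same norm as $V$, so
$\Q(V',V')\ge-\lambda\|V\|^2=\Q(V,V)$. Applying \eqref{lines} to partial sums and
passing to the limit, we find
\[
0\ge\Q(V,V)-\Q(V',V')
=4\sum_{j,k}\bigl(|a_ja_k|-a_ja_k\bigr)R_{e_j\bar e_je_k\bar e_k}.
\]
By \eqref{pos}, all the $a_j$ have the same sign. Since
$f_V=\sum_j a_j|e_j|^2$ in $L^2(\D)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt3}]
Suppose that $0\neq V\in\E$. By Lemma~\ref{sign} we may assume that $f=f_V$ is
non-negative and nonzero.

Let $\gamma$ be a M\"obius automorphism of $\D$. It acts orthogonally on $\Lb$,
commutes with $\J$, and sends $\omega_\mu$ to $\omega_{\gamma^*\mu}$. By
\eqref{mob}, \eqref{bis} and \eqref{lines}, it preserves $\Q$, and
$f_{\gamma^*V}=f\circ\gamma$. So $V-\gamma^*V\in\E$, and by Lemma~\ref{sign} the
function $f-f\circ\gamma$ does not change sign. Then $f^2-(f\circ\gamma)^2$ does
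not change sign either. Its integral is zero, so $f=f\circ\gamma$ almost
everywhere.

It follows that $f^2$ has the same integral over every hyperbolic disk of radius
one. There are infinitely many disjoint such disks and $f\in L^2(\D)$, so $f=0$.
This contradiction shows that $-\lambda$ is not an eigenvalue.

An isolated point of the spectrum of a self-adjoint operator is an eigenvalue.
Hence $-\lambda$ is an accumulation point of the spectrum. The spectrum of a
compact operator can accumulate only at $0$, so $\Q$ is not compact.
\end{proof}

\section{Totally geodesic immersions into $T_H(1)$}

\begin{proof}[Proof of Corollary \ref{mt4}]
Let $T\subset H$ be a tangent space of a totally geodesic immersed submanifold
of real dimension $d\ge2$. By the Gauss equation, the curvature operator of the
submanifold is the restriction of the form $\Q$ to $\wedge^2T$. By
Theorem~\ref{mt1}, its null space is $\wedge^2T\cap\Lambda^-$.

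An element $N=-\J N$ of this null space lies in
$\wedge^2T\cap\wedge^2(JT)=\wedge^2(T\cap JT)$. The space $T\cap JT$ is complex,
of complex dimension $k\le d/2$, and the $(-1)$-eigenspace of $\J$ on its real
exterior square has dimension $k(k-1)$. So the curvature operator of the
submanifold has rank at least
\[
\frac{d(d-1)}2-\frac d2\Bigl(\frac d2-1\Bigr)=\frac{d^2}4 .
\]
On the other hand, the image of a curvature operator lies in the holonomy
algebra. For quaternionic hyperbolic space this is
$\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)$, whose dimension $2m^2+m+3$ is less than
$d^2/4=4m^2$ when $m\ge2$. For the Cayley hyperbolic plane it is
$\mathfrak{spin}(9)$, whose dimension $36$ is less than $d^2/4=64$.
\end{proof}

\end{document}
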